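\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\def\sym{\operatorname{\mathsf{Sym}}}
\def\Qsym{\operatorname{\mathsf{QSym}}}
\def\Nsym{\operatorname{\mathsf{NSym}}}
\def\fS{{\mathfrak S}}
\def\cH{{\mathcal H}}
\def\cV{{\mathcal V}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\bA{{\mathbb A}}
\def\bB{{\mathbb B}}
\def\op{{\mathrm{op}}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\ch{\operatorname{ch}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Indecomposable complexes for the immaculate basis]{Indecomposable complexes for the immaculate basis of non-commutative symmetric functions}
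\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complexes of projective Hecke modules whose classes at $q=0$ are the immaculate functions. At $q=0$ they are homologically dual to the dual immaculate modules and have these modules as zeroth homology. For generic $q$ they resolve the Specht modules. We deduce a homological criterion for a $0$-Hecke module to have a filtration by dual immaculate modules.
\end{abstract}

\maketitle

\section{Introduction}

The basic identities for Schur functions are shadows of statements about modules. Orthonormality comes from Schur's lemma, the Kostka numbers from Young's rule, and the Jacobi--Trudi formula from a resolution of the Specht module. The algebras $\Nsym$ and $\Qsym$ are the Grothendieck rings of the projective modules and of all modules for the $0$-Hecke algebras. One would therefore like a Schur-like pair of dual bases for these algebras to have a similar origin.

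Berg, Bergeron, Saliola, Serrano and Zabrocki introduced the \emph{immaculate basis} $\{\fS_\alpha\}$ of $\Nsym$ in \cite{BBSSZ}. In \cite{BBSSZ2} they built indecomposable $0$-Hecke modules $\cV_\alpha$ whose characteristics form the dual basis $\{\fS_\alpha^*\}$. These modules have since been studied in detail \cite{CKNO,LO}. They do not account for the immaculate basis itself. The function $\fS_\alpha$ is usually not the class of a projective module, so the duality between the two bases is not explained, and the relation of $\cV_\alpha$ to a Specht module is only an analogy.

The goal of this paper is to supply the missing objects. For every composition $\alpha$ we define a bounded complex $\cC_\alpha$ of projective modules for the Hecke algebra with parameter $q$. Theorem \ref{thm:main} shows that at $q=0$ this complex is indecomposable with class $\fS_\alpha$ and zeroth homology $\cV_\alpha$. It also shows that the duality $\langle\fS_\alpha,\fS_\beta^*\rangle=\delta_{\alpha,\beta}$ and the immaculate Young rule hold for the complexes, with no cancellation. For generic $q$ the same complex is acyclic or has a single Specht module as its homology. Thus, for a partition $\lambda$, the module $\cV_\lambda$ and the Specht module $S^\lambda$ are two fibres of one module. In Theorem \ref{thm:filtration} we use the complexes to express every coefficient in the dual immaculate basis as an Euler characteristic, and to characterize the modules that are filtered by the $\cV_\alpha$. We do not determine the higher homology of $\cC_\alpha$ at $q=0$; see Remark \ref{rem:open}.

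The construction lifts the creation operators of \cite{BBSSZ}. For the symmetric group in characteristic zero, resolutions lifting the Jacobi--Trudi formula are due to Akin and Zelevinsky \cite{A,Z}, and complexes lifting Bernstein's operators appear in \cite{CS,FPS,Go}. Our statement for generic $q$ is the $q$-analogue of those results. What is new is the behaviour at $q=0$, where the algebra is far from semisimple. The closest work there is that of Choi, Kim, Nam and Oh \cite{CKNO}, who found the minimal projective presentation of $\cV_\alpha$, and of Almousa and Lu \cite{AL}, who lifted ribbon identities to complexes of projective modules. Specializations of Specht modules to $q=0$ are studied in \cite{KLO}.

\section{Prerequisites}

\subsection{Compositions and the immaculate bases}

For a composition $\alpha=[\alpha_1,\dots,\alpha_\ell]$ of $n$, put $\alpha'=[\alpha_2,\dots,\alpha_\ell]$ and
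\[
\mathcal S(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ \alpha_1+\dots+\alpha_{\ell-1}\}.
\]
We compare compositions of $n$ in \emph{lexicographic} order. We write $H_\alpha$ for the complete basis of $\Nsym$ and $F_\alpha$ for the fundamental basis of $\Qsym$. Under the usual pairing, $\langle H_\beta,F_\gamma\rangle$ is $1$ if $\mathcal S(\gamma)\subseteq\mathcal S(\beta)$ and $0$ otherwise.

An \emph{immaculate tableau} is a filling of the diagram of a composition in which the rows increase weakly and the first column increases strictly. Let $K_{\alpha,\beta}$ count those of shape $\alpha$ and content $\beta$. The immaculate basis is determined by
\[
H_\beta=\sum_\alpha K_{\alpha,\beta}\,\fS_\alpha ,
\]
and $\{\fS^*_\alpha\}$ is the dual basis of $\Qsym$ \cite{BBSSZ}. All the $1$'s of an immaculate tableau lie in its first row. Removing this row gives
\begin{equation}\label{eq:K}
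K_{\alpha,\beta}=\sum_\nu K_{\alpha',\,\beta'-\nu}.
\end{equation}
The sum is over integer vectors with $0\le\nu\le\beta'$ entrywise and $|\nu|=\alpha_1-\beta_1$. Zero parts of $\beta'-\nu$ are deleted.

\subsection{The Hecke algebra}

Let $R$ be a commutative ring and $q\in R$. We assume throughout that $1+q+\dots+q^{j-1}$ is invertible for every $j\ge1$. The Hecke algebra $\cH_n$ is generated over $R$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and
\[
(T_i-1)(T_i+q)=0 .
\]
The phrase \emph{at $q=0$} means that $R$ is a field $k$ and $q=0$. Then $\cH_n$ is the $0$-Hecke algebra and we write $\pi_i$ for $T_i$. We say that $q$ is \emph{generic} if $R$ is a field and $q\ne0$. Then $\cH_n$ is split semisimple, and its simple modules are the Specht modules $S^\lambda$, indexed so that every $T_i$ acts by $1$ on $S^{[n]}$.

Let $\cH_{[a,b]}$ be the subalgebra generated by $T_a,\dots,T_{b-1}$. It contains the symmetrizing and antisymmetrizing idempotents $e_{[a,b]}$ and $f_{[a,b]}$. For $a\le i<b$ they satisfy
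\[
T_ie_{[a,b]}=e_{[a,b]}T_i=e_{[a,b]},\qquad T_if_{[a,b]}=f_{[a,b]}T_i=-q\,f_{[a,b]} .
\]
Both are $1$ when $b\le a$. Let $e_\alpha$ be the product of the symmetrizers of the consecutive blocks of sizes $\alpha_1,\alpha_2,\dots$. The \emph{permutation module} $\cM_\alpha=\cH_ne_\alpha$ is projective.

Modules are finitely generated left modules. The induction product of $X$ and $Y$ is written $X\boxtimes Y$; it is exact in each variable. The anti-automorphism that fixes every $T_i$ also fixes the idempotents above. It turns a module $N$ into a right module $N^\op$. Over a field it also turns the linear dual of $N$ into a left module $N^\vee$.

\subsection{Representations at $q=0$}

The simple modules $L_\alpha$ are one-dimensional \cite{N}. The generator $\pi_i$ acts on $L_\alpha$ by $0$ if $i\in\mathcal S(\alpha)$ and by $1$ otherwise. In particular $L_\alpha^\vee\cong L_\alpha$.

The characteristic $\ch L_\alpha=F_\alpha$ identifies the Grothendieck group of all modules with $\Qsym$. The map $[\cM_\beta]\mapsto H_\beta$ identifies the Grothendieck group of projective modules with $\Nsym$ \cite{DKLT,KT}. For $P$ projective,
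\begin{equation}\label{eq:pair}
\langle [P],\ch N\rangle=\dim\,(N^\op\otimes_{\cH_n}P).
\end{equation}
The \emph{class} of a bounded complex of projective modules is the alternating sum of the classes of its terms. Differentials lower the degree, and $\mathrm H_i$ denotes homology.

\subsection{The modules on $\mathcal Y$-words}

Let $q=0$. The module $\cM_\alpha$ has as a basis the words of content $\alpha$. The generator $\pi_i$ fixes $w$ if $w_i\ge w_{i+1}$ and exchanges these two letters otherwise. A \emph{$\mathcal Y$-word} is a word in which, for each $j$, the first $j$ precedes the first $j+1$. The other words span a submodule, and the quotient is $\cV_\alpha$.

\begin{Theorem}[\cite{BBSSZ2}]\label{thm:BBSSZ}
The characteristic of $\cV_\alpha$ is $\fS_\alpha^*$.
\end{Theorem}

We will build $\cV_\alpha$ one row at a time. Let $Y$ be an $\cH_r$-module and $m\ge1$. Then $L_{[m]}\boxtimes Y$ is the direct sum of spaces $w\otimes Y$, where $w$ runs over the words with $m$ ones and $r$ twos. The generator $\pi_i$ acts on $w\otimes y$ as follows:
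\begin{itemize}
\item it fixes $w\otimes y$ if $w_iw_{i+1}$ is $11$ or $21$;
\item it exchanges the two letters if $w_iw_{i+1}=12$;
\item it applies $\pi_j$ to $y$ if $w_i$ and $w_{i+1}$ are the $j$-th and $(j+1)$-st twos.
\end{itemize}
The words that begin with $2$ span a submodule, and we let $\bA_mY$ be the quotient. A word is a $\mathcal Y$-word exactly when it begins with $1$ and its letters larger than $1$ form a $\mathcal Y$-word. Hence
\begin{equation}\label{eq:VA}
\cV_\alpha\cong\bA_{\alpha_1}\cV_{\alpha'} .
\end{equation}
On characteristics this is Grinberg's dendriform recursion for $\fS^*_\alpha$ \cite{Gr}.

The idempotent $e_{[1,p]}$ sorts the first $p$ letters into decreasing order. In $\bA_mY$ it therefore fixes the words that begin with $1^p$ and kills the others. For $p\ge1$, deleting this prefix gives an isomorphism of $\cH_{[p+1,m+r]}$-modules
\begin{equation}\label{eq:eA}
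e_{[1,p]}\,\bA_mY\cong
\begin{cases}L_{[m-p]}\boxtimes Y&\text{if }p\le m,\\ 0&\text{if }p>m,\end{cases}
\end{equation}
where $L_{[0]}\boxtimes Y$ means $Y$.

\begin{Lemma}\label{lem:tri}
There is a surjection $\cV_\alpha\to L_\alpha$ whose kernel has only composition factors $L_\gamma$ with $\gamma<\alpha$.
\end{Lemma}

\begin{proof}
The $\mathcal Y$-words other than $1^{\alpha_1}2^{\alpha_2}\cdots$ span a submodule with quotient $L_\alpha$. By \eqref{eq:VA}, \eqref{eq:eA} and induction, $e_\gamma\cV_\alpha$ is zero for $\gamma>\alpha$ and one-dimensional for $\gamma=\alpha$. Since $e_\gamma L_\gamma\neq0$, the claim follows.
\end{proof}

\section{Complexes for the immaculate basis}

In this section we construct the complexes $\cC_\alpha$ and prove their main properties. We then use them to study filtrations by the modules $\cV_\alpha$.

\subsection{A creation functor}

Let $m\ge1$ and let $Y$ be an $\cH_r$-module. Identify $\cH_r$ with the subalgebra $\cH_{[m+1,m+r]}$ of $\cH_{m+r}$. For $0\le i\le r$ put
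\begin{equation}\label{eq:B}
(\bB_mY)_i=\cH_{m+r}\,e_{[1,m+i]}\ \otimes_{\cH_{[m+i+1,m+r]}}\ f_{[m+1,m+i]}\,Y .
\end{equation}
When $i$ decreases, both tensor factors grow, and so does the algebra over which they are tensored. The formula $d(h\otimes y)=h\otimes y$ therefore defines a homomorphism $d\colon(\bB_mY)_i\to(\bB_mY)_{i-1}$.

To see that $d^2=0$, take $h\otimes y$ of degree $i\ge2$ and let $T=T_{m+i-1}$. Then $hT=h$ and $Ty=-qy$. In degree $i-2$ the element $T$ may be moved across the tensor sign, so there $(1+q)\,h\otimes y=0$. As $1+q$ is invertible, $\bB_mY$ is a complex.

Each term of \eqref{eq:B} is an exact functor of $Y$, sends projective modules to projective modules, and commutes with change of the ring $R$. We extend $\bB_m$ to bounded complexes by taking total complexes.

\begin{Definition}
The \emph{immaculate complex} of a composition $\alpha=[\alpha_1,\dots,\alpha_\ell]$ of $n$ is
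\[
\cC_\alpha=\bB_{\alpha_1}\bB_{\alpha_2}\cdots\bB_{\alpha_\ell}R ,
\]
where $R$ is regarded as an $\cH_0$-module.
\end{Definition}

This is a bounded complex of projective $\cH_n$-modules in non-negative degrees, with $\cM_\alpha$ in degree $0$. We can now state the main result.

\begin{Theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be compositions of $n$. At $q=0$ the following hold.
\begin{enumerate}
\item $\mathrm H_0(\cC_\alpha)\cong\cV_\alpha$.
\item The complex $\cV_\beta^\op\otimes_{\cH_n}\cC_\alpha$ is acyclic if $\beta\ne\alpha$. If $\beta=\alpha$, its homology is one-dimensional and lies in degree $0$.
\item The class of $\cC_\alpha$ is $\fS_\alpha$, and $\cC_\alpha$ is indecomposable in the homotopy category of bounded complexes of projective modules.
\item In that category, $\cM_\beta$ is an iterated extension of unshifted immaculate complexes, in which $\cC_\alpha$ occurs $K_{\alpha,\beta}$ times.
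\end{enumerate}
For generic $q$ the following holds.
\begin{enumerate}
\item[(5)] If two of the numbers $\alpha_j-j$ are equal, then $\cC_\alpha$ is acyclic. Otherwise let $\lambda$ be the partition for which the $\lambda_j-j$ are the same numbers in decreasing order. Then the homology of $\cC_\alpha$ is $S^\lambda$, and it lies in degree
\[
\#\{\,i<j:\ \alpha_i-i<\alpha_j-j\,\}.
\]
\end{enumerate}
\end{Theorem}

Before turning to the proof we give an example and a consequence.

\begin{Example}\label{ex:22}
For $b\ge 1$ the complex $\cC_{[a,b]}$ is $\cM_{[a+1,b-1]}\to\cM_{[a,b]}$. At $q=0$ the differential changes the first $1$ of a word into a $2$. For $\cC_{[2,2]}$ it is
\[
1112\mapsto2112,\qquad1121\mapsto2121,\qquad1211\mapsto2211,\qquad2111\mapsto2211 .
\]
The cokernel has the basis $1122$, $1212$, $1221$ and is $\cV_{[2,2]}$. The kernel is spanned by $1211-2111$ and is $L_{[1,3]}=\cV_{[1,3]}$. For generic $q$ the map is injective with cokernel $S^{[2,2]}$. Comparing the two fibres gives $s_{22}=\fS^*_{22}-\fS^*_{13}$.
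\end{Example}

\begin{Corollary}
Let $R$ be the localization of $\mathbb Q[q]$ at the ideal $(q)$. The module $\mathrm H_0(\cC_\alpha)$ has fibre $\cV_\alpha$ at $q=0$. Its fibre over $\mathbb Q(q)$ is $S^\alpha$ if $\alpha$ is a partition, and is zero otherwise.
\end{Corollary}

\begin{proof}
Cokernels commute with change of ring, so this follows from (1) and (5).
\end{proof}

\subsection{The zeroth homology}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The term $(\bB_mY)_0$ is $L_{[m]}\boxtimes Y$. For $r\ge1$, the image of $(\bB_mY)_1$ in it is generated by the elements
\[
e_{[1,m+1]}\,(1^m2^r\otimes y)=2\,1^m2^{r-1}\otimes y,\qquad y\in Y .
\]
Every word that begins with $2$ arises from $2\,1^m2^{r-1}$ by exchanges $12\to21$, and these leave $y$ unchanged. Hence $\mathrm H_0(\bB_mY)=\bA_mY$. This is also clear for $r=0$.

The terms of $\bB_m$ are exact functors and all our complexes lie in non-negative degrees. So $\mathrm H_0(\cC_\alpha)=\bA_{\alpha_1}\mathrm H_0(\cC_{\alpha'})$, and we conclude by \eqref{eq:VA} and induction.
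\end{proof}

\subsection{Duality}

Here $q=0$. We first need an analogue of the exactness of the Koszul complex.

\begin{Lemma}\label{lem:koszul}
Let $p\ge1$.
\begin{enumerate}
\item[(a)] For an $\cH_p$-module $N$, the spaces $e_{[1,j]}f_{[j+1,p]}N$, for $0\le j\le p$, form an acyclic complex. The map from the $j$-th space to the next is the action of $e_{[1,j+1]}$.
\item[(b)] The left ideals $\mathcal K_i=\cH_p\,f_{[1,i]}e_{[i+1,p]}$, for $0\le i\le p$, form an acyclic complex $\mathcal K$. The map $\mathcal K_i\to\mathcal K_{i-1}$ is right multiplication by $e_{[i,p]}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $v$ lies in the $j$-th space and $j+2\le p$, then $\pi_{j+1}v=0$. Thus
\[
e_{[1,j+2]}e_{[1,j+1]}v=e_{[1,j+2]}\pi_{j+1}v=0,
\]
and (a) describes a complex. Its terms are exact functors of $N$, so we may assume $N=L_\gamma$.

The $j$-th space is then nonzero exactly when $\mathcal S(\gamma)$ contains $j+1,\dots,p-1$ and none of $1,\dots,j-1$. So the complex is zero unless $\mathcal S(\gamma)=\{t,\dots,p-1\}$ for some $1\le t\le p$. In that case its nonzero terms are those with $j=t-1$ and $j=t$. The map between them is $e_{[1,t]}$, which acts as the identity. This proves (a).

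For (b), apply (a) to $N=\cH_p$, with $\pi_j$ acting as right multiplication by $\pi_{p-j}$.
\end{proof}

For an $\cH_{m+r}$-module $N$ we define a complex of $\cH_r$-modules by reversing the roles of the idempotents in \eqref{eq:B}:
\[
(\bB^*_mN)_i=\cH_{[m+1,m+r]}\,f_{[m+1,m+i]}\ \otimes_{\cH_{[m+i+1,m+r]}}\ e_{[1,m+i]}\,N .
\]
Again $d(h\otimes v)=h\otimes v$. There is an isomorphism of complexes, natural in $Y$,
\begin{equation}\label{eq:adj}
N^\op\otimes_{\cH_{m+r}}\bB_mY\ \cong\ (\bB_m^*N)^\op\otimes_{\cH_r}Y .
\end{equation}
Indeed, in degree $i$ both sides are $(e_{[1,m+i]}N)^\op\otimes_{\cH_{[m+i+1,m+r]}}f_{[m+1,m+i]}Y$, and both differentials are induced by the inclusions.

The next proposition is the heart of the matter. It says that $\bB_m^*$ removes a first row of length $m$ and annihilates a first row of any other length.

\begin{Proposition}\label{prop:annihilate}
The complex $\bB^*_m\bA_sY$ is acyclic if $s\ne m$. If $s=m$, it is the module $Y$ placed in degree $0$.
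\end{Proposition}

\begin{proof}
By \eqref{eq:eA}, the complex is zero if $s<m$ and is $Y$ in degree $0$ if $s=m$.

Suppose that $p=s-m\ge1$, and number the last positions from $1$. By \eqref{eq:eA}, the term of degree $i$ vanishes for $i>p$. For $0\le i\le p$ it is
\[
(\cH_if_{[1,i]})\boxtimes L_{[p-i]}\boxtimes Y\ \cong\ \mathcal K_i\boxtimes Y .
\]
It is generated by the elements $g_i(y)=f_{[1,i]}\otimes(1^s2\cdots2\otimes y)$ with $y\in Y$, and $g_i(y)$ corresponds to $f_{[1,i]}e_{[i+1,p]}\otimes y$.

The definition of the differential gives $d\,g_i(y)=f_{[1,i]}\,g_{i-1}(y)$. This element corresponds to $f_{[1,i]}e_{[i,p]}\otimes y$. So the complex is $\mathcal K\boxtimes Y$, which is acyclic by Lemma \ref{lem:koszul}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \eqref{eq:VA} and \eqref{eq:adj},
\[
\cV_\beta^\op\otimes\cC_\alpha\ \cong\ \bigl(\bB^*_{\alpha_1}\bA_{\beta_1}\cV_{\beta'}\bigr)^\op\otimes\cC_{\alpha'} .
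\]
Tensoring with a bounded complex of projective modules preserves acyclicity. By Proposition \ref{prop:annihilate}, the right-hand side is therefore acyclic if $\alpha_1\ne\beta_1$. If $\alpha_1=\beta_1$ it is $\cV_{\beta'}^\op\otimes\cC_{\alpha'}$. The result follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Take Euler characteristics in (2). By \eqref{eq:pair} and Theorem \ref{thm:BBSSZ} we obtain $\langle[\cC_\alpha],\fS^*_\beta\rangle=\delta_{\alpha,\beta}$. Hence $[\cC_\alpha]=\fS_\alpha$.

Suppose that $\cC_\alpha$ is homotopy equivalent to $D\oplus D'$. By (2), the homology of all the complexes $\cV_\beta^\op\otimes\cC_\alpha$ together is one-dimensional. So for one of the summands, say $D$, every $\cV_\beta^\op\otimes D$ is acyclic.

The functor $N\mapsto N^\op\otimes D$ is exact. By Lemma \ref{lem:tri} and induction on $\beta$, every $L_\beta^\op\otimes D$ is acyclic, and then so is $N^\op\otimes D$ for every $N$. Taking $N=\cH_n$ shows that $D$ is acyclic. A bounded acyclic complex of projective modules is contractible.
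\end{proof}

\subsection{Young's rule}

Again $q=0$. For an $\cH_r$-module $Y$, we regard $e_{[1,j]}Y$ as a module for $\cH_{[j+1,r]}\cong\cH_{r-j}$.

\begin{Lemma}\label{lem:young}
If $Y$ is projective, then $L_{[m]}\boxtimes Y$ is homotopy equivalent to a complex that has a filtration with quotients $\bB_{m+j}(e_{[1,j]}Y)$, for $0\le j\le r$.
\end{Lemma}

\begin{proof}
For $i,j\ge0$ with $p=i+j\le r$, put
\[
X_{i,j}=\cH_{m+r}\,e_{[1,m+p]}\ \otimes_{\cH_{[m+p+1,m+r]}}\ e_{[m+1,m+j]}\,f_{[m+j+1,m+p]}\,Y .
\]
For fixed $j$ these are the terms of $\bB_{m+j}(e_{[1,j]}Y)$, with differential $d\colon X_{i,j}\to X_{i-1,j}$.

For $i\ge1$ define $\partial\colon X_{i,j}\to X_{i-1,j+1}$ by $h\otimes y\mapsto h\otimes e_{[m+1,m+j+1]}\,y$. For fixed $p$ this map is induced from the complex of Lemma \ref{lem:koszul}(a). So $\partial^2=0$, and $\partial$ is exact for each $p\ge1$. For $i\ge2$, both $d\partial$ and $\partial d$ send $h\otimes y$ to $h\otimes e_{[m+1,m+j+1]}\,y$. Hence $d+(-1)^p\partial$ makes $X=\bigoplus X_{i,j}$ into a complex of projective modules, graded by $i$.

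The differential does not decrease $j$, and the filtration by $j$ has the required quotients. The differential also does not increase $p$. The subcomplex with $p=0$ is $X_{0,0}=L_{[m]}\boxtimes Y$, and the layers with $p\ge1$ are acyclic. So the inclusion $X_{0,0}\to X$ is a quasi-isomorphism of bounded complexes of projective modules. It is therefore a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We have $\cM_\beta=L_{[\beta_1]}\boxtimes\cM_{\beta'}$. A basis of $e_{[1,j]}\cM_{\beta'}$ consists of the words whose first $j$ letters decrease weakly. Sorting these words by the content $\nu$ of this prefix gives
\[
e_{[1,j]}\cM_{\beta'}\cong\bigoplus_{|\nu|=j}\cM_{\beta'-\nu}.
\]
By Lemma \ref{lem:young}, $\cM_\beta$ is an iterated extension of the complexes $\bB_{\beta_1+|\nu|}\cM_{\beta'-\nu}$, one for each $\nu$.

By induction on $n$, the module $\cM_{\beta'-\nu}$ is an iterated extension in which $\cC_\gamma$ occurs $K_{\gamma,\beta'-\nu}$ times. The functor $\bB_m$ preserves mapping cones and homotopy equivalences, and $\bB_m\cC_\gamma=\cC_{[m,\gamma]}$. By \eqref{eq:K}, the resulting multiplicity of $\cC_\alpha$ is $K_{\alpha,\beta}$.
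\end{proof}

\subsection{The generic fibre}

Here $q$ is generic. We use Bernstein's formula \cite[I.5, Example 29]{M}. For a partition $\mu$ and $m\ge1$, the sum
\begin{equation}\label{eq:bernstein}
\sum_{i\ge0}(-1)^i\,h_{m+i}\,s_{\mu/1^i}
\end{equation}
equals $(-1)^is_\nu$ if, for some $i\ge 0$, the sequence
\begin{equation}\label{eq:nu}
\nu=[\mu_1-1,\dots,\mu_i-1,\ m+i,\ \mu_{i+1},\mu_{i+2},\dots]
\end{equation}
is a partition. There is at most one such $i$, and the sum is zero if there is none.

\begin{Lemma}\label{lem:generic}
If \eqref{eq:nu} is a partition, then the homology of $\bB_mS^\mu$ is $S^\nu$ in degree $i$. If there is no such $i$, then $\bB_mS^\mu$ is acyclic.
\end{Lemma}

\begin{proof}
Let $\nu$ be any partition of $m+|\mu|$. The multiplicity of $S^\nu$ is computed by the complex $E=(S^\nu)^\op\otimes\bB_mS^\mu$. Its term of degree $i$ is
\[
E_i=(e_{[1,m+i]}S^\nu)^\op\otimes_{\cH_{[m+i+1,m+|\mu|]}}f_{[m+1,m+i]}S^\mu .
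\]
Restrict to the last $|\mu|-i$ positions. Then $S^\nu=\bigoplus_\rho S^{\nu/\rho}\otimes S^\rho$ and $S^\mu=\bigoplus_\rho S^{\mu/\rho}\otimes S^\rho$, where $S^\rho$ occupies those positions.

By the Pieri rules, $E_i$ is a sum of lines $E^\rho$. There is one for each $\rho$ of size $|\mu|-i$ such that $\nu/\rho$ is a horizontal strip and $\mu/\rho$ is a vertical strip. These conditions say that
\[
\max(\mu_j-1,\nu_{j+1})\le\rho_j\le\min(\mu_j,\nu_j)\qquad\text{for all }j .
\]
So the admissible $\rho$, in all degrees together, form the empty set or the vertex set of a cube.

The differential maps $E^\rho$ into the lines $E^{\rho^+}$, where $\rho^+$ is obtained by adding a box to $\rho$. We claim that each of these components is nonzero. Use the seminormal basis of a skew Specht module \cite{R}. The standard tableaux of a skew shape are connected by exchanges of consecutive entries, and each such exchange has a nonzero matrix coefficient in both directions. A nonzero common eigenvector of the generators therefore has no zero coordinate.

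In particular, the symmetric vector of $S^{\nu/\rho}$ has a nonzero component in $S^{\nu/\rho^+}$, and the antisymmetric vector of $S^{\mu/\rho}$ has a nonzero component in $S^{\mu/\rho^+}$. The map $E^\rho\to E^{\rho^+}$ is the product of these two components with the natural map
\[
(S^\rho)^\op\otimes S^\rho\longrightarrow(S^{\rho^+})^\op\otimes S^{\rho^+},
\]
where each tensor product is over the corresponding Hecke algebra. This last map is nonzero, because the invariant form of $S^{\rho^+}$ is nondegenerate on its summand $S^\rho$. This proves the claim.

If the cube has positive dimension, then $E$ is the cone of an isomorphism between two opposite facets, and so is acyclic. Otherwise $E$ has total dimension at most one. Thus each $S^\nu$ occurs at most once in the homology of $\bB_mS^\mu$, and the homology can be read from the Euler characteristic \eqref{eq:bernstein}. Finally, for the partition \eqref{eq:nu} the shape $\rho=[\mu_1-1,\dots,\mu_i-1,\mu_{i+1},\dots]$ is admissible. So $S^\nu$ lies in degree $i$.
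\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
Since the algebras are semisimple, $\cC_{\alpha'}$ is homotopy equivalent to its homology. By induction it is zero or a shift of a Specht module $S^\mu$. In the second case apply Lemma \ref{lem:generic} with $m=\alpha_1$.

The sequence \eqref{eq:nu} is a partition exactly when $m-1$ differs from all the numbers $\mu_j-(j+1)$ and is smaller than exactly $i$ of them. By induction these numbers are the $\alpha_j-j$ with $j\ge2$, in decreasing order. The statement follows.
\end{proof}

\subsection{Filtrations by dual immaculate modules}

We return to $q=0$.

\begin{Definition}
The \emph{immaculate homology} of an $\cH_n$-module $N$ is
\[
I_i(\alpha,N)=\mathrm H_i\bigl(N^\op\otimes_{\cH_n}\cC_\alpha\bigr).
\]
\end{Definition}

Since the terms of $\cC_\alpha$ are projective, a short exact sequence of modules gives a long exact sequence in immaculate homology.

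\begin{Lemma}\label{lem:ext}
For every module $N$ and composition $\beta$,
\[
\Hom(N,\cV_\beta^\vee)\cong I_0(\beta,N)^*\qquad\text{and}\qquad\Ext^1(N,\cV_\beta^\vee)\hookrightarrow I_1(\beta,N)^* .
\]
In particular, $L_\alpha$ is the top of $\cV_\alpha$.
\end{Lemma}

\begin{proof}
The linear dual of $N^\op\otimes\cC_\beta$ is $\Hom(\cC_\beta,N^\vee)$. By Theorem \ref{thm:main}(1), the terms of $\cC_\beta$ in degrees $1$ and $0$ are a projective presentation of $\cV_\beta$. So the zeroth cohomology is $\Hom(\cV_\beta,N^\vee)$. The group $\Ext^1(\cV_\beta,N^\vee)$ consists of the classes of those maps $(\cC_\beta)_1\to N^\vee$ that vanish on the kernel of the differential. It is thus a subspace of the first cohomology. Applying the duality $\vee$ gives the two formulas.

Since $L_\beta$ embeds in $\cV_\beta^\vee$, the first formula and Theorem \ref{thm:main}(2) give $\dim\Hom(\cV_\alpha,L_\beta)\le\delta_{\alpha,\beta}$. Equality holds by Lemma \ref{lem:tri}.
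\end{proof}

\begin{Theorem}\label{thm:filtration}
For every module $N$ of the $0$-Hecke algebra,
\[
\ch N=\sum_\alpha\sum_{i\ge0}(-1)^i\dim I_i(\alpha,N)\ \fS^*_\alpha .
\]
Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $N$ has a filtration whose successive quotients are modules $\cV_\alpha$.
\item[(b)] $I_i(\alpha,N)=0$ for all $\alpha$ and all $i>0$.
\item[(c)] $I_1(\alpha,N)=0$ for all $\alpha$.
\end{enumerate}
When they hold, $\cV_\alpha$ occurs $\dim\Hom(N,\cV_\alpha^\vee)$ times in any such filtration.
\end{Theorem}

\begin{proof}
By \eqref{eq:pair} and Theorem \ref{thm:main}(3), the inner sum is $\langle\fS_\alpha,\ch N\rangle$. This proves the formula. Theorem \ref{thm:main}(2) and the long exact sequence show that (a) implies (b). Together with Lemma \ref{lem:ext}, they also give the multiplicities. Clearly (b) implies (c).

Assume (c), with $N\ne0$. We adapt Donkin's argument for good filtrations \cite{D} and use induction on $\dim N$. By Lemma \ref{lem:ext}, $\Ext^1(N,\cV_\gamma^\vee)=0$ for every $\gamma$. Choose the smallest $\alpha$ with $\Hom(N,L_\alpha)\ne0$.

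Let $\gamma<\alpha$. By Lemma \ref{lem:tri} there is an exact sequence
\[
0\to L_\gamma\to\cV_\gamma^\vee\to Q\to0
\]
in which the composition factors of $Q$ are indexed by compositions smaller than $\gamma$. The choice of $\alpha$ gives $\Hom(N,Q)=0$. So $\Ext^1(N,L_\gamma)$ embeds in $\Ext^1(N,\cV_\gamma^\vee)=0$.

The kernel of $\cV_\alpha\to L_\alpha$ has only such factors $L_\gamma$. Hence a surjection $N\to L_\alpha$ lifts to a map $N\to\cV_\alpha$. The lift is surjective, because $L_\alpha$ is the top of $\cV_\alpha$. Let $N'$ be its kernel. For every $\beta$ we have the exact sequence
\[
I_2(\beta,\cV_\alpha)\to I_1(\beta,N')\to I_1(\beta,N).
\]
Its outer terms vanish, by Theorem \ref{thm:main}(2) and by (c). So $N'$ satisfies (c), and by induction it satisfies (a). Then so does $N$.
\end{proof}

\begin{Corollary}
The class of modules filtered by the $\cV_\alpha$ is closed under taking direct summands and under taking kernels of surjections between its members.
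\end{Corollary}

\begin{proof}
Condition (b) has both properties.
\end{proof}

\begin{Example}
Let $P$ be the projective cover of $L_{[1,2]}$. It is uniserial with socle $L_{[2,1]}$, so $\ch P=F_{12}+F_{21}=\fS^*_{21}$. Being projective, it also satisfies $\Ext^1(P,\cV_\beta^\vee)=0$ for all $\beta$. Nevertheless it is not filtered by dual immaculate modules. Indeed, $P^\op\otimes\cC_{[1,2]}$ is the map $\pi_2\colon\pi_1P\to\pi_2P$. This map is zero because $\pi_1P$ is the socle, and so $I_1([1,2],P)\ne0$.

Thus neither positivity of the characteristic nor the usual $\Ext^1$ criterion can replace condition (c).
\end{Example}

\begin{Remark}\label{rem:open}
Theorem \ref{thm:main} identifies only the zeroth homology of $\cC_\alpha$ at $q=0$. Example \ref{ex:22} shows that the higher homology need not vanish, even when $\alpha$ is a partition. We have not determined it in general. One may ask whether $\ch\mathrm H_i(\cC_\alpha)$ is the sum of the functions $\fS^*_\gamma$ with $\gamma_j=\alpha_{\sigma(j)}-\sigma(j)+j$, taken over the permutations $\sigma$ of length $i$ for which all $\gamma_j$ are positive.
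\end{Remark}

\begin{thebibliography}{BBSSZ2}

\bibitem[A]{A} K. Akin, \emph{On complexes relating the Jacobi--Trudi identity with the Bernstein--Gelfand--Gelfand resolution}, J. Algebra 117 (1988).

\bibitem[AL]{AL} A. Almousa and B. Lu, \emph{Ribbon complexes for the $0$-Hecke algebra}, arXiv:2601.13324.

\bibitem[BBSSZ]{BBSSZ} C. Berg, N. Bergeron, F. Saliola, L. Serrano and M. Zabrocki, \emph{A lift of the Schur and Hall--Littlewood bases to non-commutative symmetric functions}, Canad. J. Math. 66 (2014).

\bibitem[BBSSZ2]{BBSSZ2} C. Berg, N. Bergeron, F. Saliola, L. Serrano and M. Zabrocki, \emph{Indecomposable modules for the dual immaculate basis of quasi-symmetric functions}, Proc. Amer. Math. Soc. 143 (2015), 991--1000.

\bibitem[CS]{CS} S. Cautis and J. Sussan, \emph{On a categorical boson--fermion correspondence}, Comm. Math. Phys. 336 (2015).

\bibitem[CKNO]{CKNO} S.-I. Choi, Y.-H. Kim, S.-Y. Nam and Y.-T. Oh, \emph{Homological properties of $0$-Hecke modules for dual immaculate quasisymmetric functions}, arXiv:2201.13252.

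\bibitem[D]{D} S. Donkin, \emph{A filtration for rational modules}, Math. Z. 177 (1981).

\bibitem[DKLT]{DKLT} G. Duchamp, D. Krob, B. Leclerc and J.-Y. Thibon, \emph{Fonctions quasi-sym\'etriques, fonctions sym\'etriques non commutatives et alg\`ebres de Hecke \`a $q=0$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 107--112.

\bibitem[FPS]{FPS} I. Frenkel, I. Penkov and V. Serganova, \emph{A categorification of the boson--fermion correspondence via representation theory of $sl(\infty)$}, Comm. Math. Phys. 341 (2016).

\bibitem[Go]{Go} N. S. Gonz\'alez, \emph{Categorical Bernstein operators and the boson--fermion correspondence}, Selecta Math. 26 (2020).

\bibitem[Gr]{Gr} D. Grinberg, \emph{Dual creation operators and a dendriform algebra structure on the quasisymmetric functions}, Canad. J. Math. 69 (2017).

\bibitem[KLO]{KLO} Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, \emph{Relationship between generic Hecke algebra modules and $0$-Hecke algebra modules}, arXiv:2611.20790.

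\bibitem[KT]{KT} D. Krob and J.-Y. Thibon, \emph{Noncommutative symmetric functions IV: quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin. 6 (1997).

\bibitem[LO]{LO} S.-Y. Lee and Y.-T. Oh, \emph{Distinguished filtrations of the $0$-Hecke modules for dual immaculate quasisymmetric functions}, arXiv:2501.11304.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[N]{N} P. N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A 27 (1979).

\bibitem[R]{R} A. Ram, \emph{Skew shape representations are irreducible}, Contemp. Math. 325 (2003).

\bibitem[Z]{Z} A. Zelevinsky, \emph{Resolvents, dual pairs, and character formulas}, Funct. Anal. Appl. 21 (1987).

\end{thebibliography}

\end{document}
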